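\documentclass[aps,prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Upper Limits on Proton Expansion in (p,2p) Quasielastic Scattering\\ with Interfering Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lower bound on the (p,2p) transparency of Carbon is derived in closed form for a Gaussian nuclear density. It holds for every expansion law of the hard amplitude, together with any number of soft amplitudes of arbitrary phase and spin structure, provided their total magnitude does not exceed the hard one. The low transparency measured at 11.6 and 14.4 GeV/c then limits the expansion even when interference is present. For soft amplitudes up to one third of the hard one, absorbed no more strongly than a proton, the mean cross section of the hard component must exceed 19 mb. Its expansion distance at 6 GeV/c must be less than 3.2 fm (linear) or 2.2 fm (quadratic). If only inelastic rescattering removes events, the limits are 1.8 and 1.3 fm. Carroll's fits at 6 and 10 GeV/c required more than 6.4 and 4.0 fm, or else a constant 12 mb at 10 GeV/c. At the published absolute normalization, none of these three solutions is rescued by such amplitudes.
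\end{abstract}
\maketitle

\section{Introduction}

The nuclear transparency compares quasielastic (q.e.) scattering from the $Z$ protons of a nucleus with elastic scattering from hydrogen,
\begin{equation}
T=\frac{(d\sigma/dt)_{\text{q.e.}}}{Z\,(d\sigma/dt)_{pp}} .
\end{equation}
Mueller and Brodsky predicted that a hard collision selects point like configurations (plc's) of the protons, which are weakly absorbed \cite{MB}. How much this raises $T$ depends on how far a plc travels before it regains its normal size \cite{FLFS}.

Near $90^\circ$ in the c.m., AGS experiments E834 and E850 found that $T$ doubles between 6 and 9.5 GeV/c and then returns to the Glauber level \cite{E834,E850,Acl}. The fall is usually attributed to a second, soft amplitude. For Ralston and Pire this is the Landshoff term, which the nucleus filters away \cite{RP,JPR}. For Brodsky and de T\'eramond it is a resonance near the charm threshold \cite{BdT}.

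Carroll fitted the $A$ dependence of the E834 data with linear and quadratic expansion \cite{Car}. Neither law described 6, 10 and 12 GeV/c together. When the 12 GeV/c points were left to the second amplitude, the expansion distance $\lambda$ at 6 GeV/c had to exceed 6.4 fm (linear) or 4.0 fm (quadratic). His preferred fit, following Jain and Ralston \cite{JR}, had no expansion and a cross section of $12.3\pm2.6$ mb at 10 GeV/c.

Expansion and interference have been combined in particular models by Jennings and Miller \cite{JM} and by Van Overmeire and Ryckebusch \cite{VOR}. The latter work is the closest to this one. Its curves overshoot the 14.4 GeV/c point, but its authors concluded that the expansion parameters could not be constrained.

The (e,e$'$p) transparency is now known to be flat up to $Q^2=14.2$ GeV$^2$ \cite{JLab}. For linear expansion this implies $\lambda\lesssim1.2$ fm \cite{Li}, provided that the electron produces a plc. It may not \cite{CM}, and then the result says nothing about a plc made in a pp collision.

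This paper obtains upper limits on $\lambda$ from the (p,2p) data themselves. The main step is an inequality, Eq.~(\ref{main}), which needs no assumption about the form of the expansion or about the phases of the soft amplitudes. All numbers follow from the displayed formulas, and no simulation is used.

\section{Data}

Table \ref{data} lists the E850 Carbon to hydrogen ratios $T_{CH}$ and the transparencies $T=T_{CH}/0.35$ \cite{E850,Acl}. The entries and the factor 0.35 are quoted from memory, since I was unable to consult the printed table. They reproduce two statistics published in Ref.~\cite{E850}. The best constant is 0.235 (published: 0.24), and its $\chi^2$ of 14.1 for 4 DoF has probability 0.7\% (published: below 0.8\%).

\begin{table}[h]
\caption{\label{data}E850 Carbon data, with statistical errors.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$p_0$ (GeV/c) & $T_{CH}$ & $T$\\ \hline
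5.9 & $0.071\pm0.012$ & $0.20\pm0.03$\\
8.0 & $0.120\pm0.018$ & $0.34\pm0.05$\\
9.1 & $0.164\pm0.038$ & $0.47\pm0.11$\\
11.6 & $0.079\pm0.021$ & $0.23\pm0.06$\\
14.4 & $0.033\pm0.024$ & $0.09\pm0.07$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Only the last two points are used. Their weighted mean, including the 5\% background uncertainty \cite{E850}, is $0.169\pm0.046$. A model is accepted if its prediction for this mean satisfies
\begin{equation}
T\le0.28 .\label{Tmax}
\end{equation}
This is 2.4 standard errors above the data, or 99\% confidence for Gaussian errors. The event samples are small, however. If the points are treated as Poisson counts $(T/\Delta T)^2$, there are 16.0 in all against 23.2 expected, and the confidence is about 94\%.

E850 accepted nearly all elastic rescattering \cite{Acl}, so the natural cross section for a full sized proton is the inelastic one, $\sigma_\infty\simeq32$ mb. Results are also given for the total cross section of 40 mb, which is the more conservative choice.

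\section{Parameterization of expansion}

The incident proton is labeled $i=0$ and the outgoing protons $i=3,4$. The unit vectors $\mathbf n_i$ point from the vertex along the three legs, which make angles $\theta_0=0$ and $\theta_3=\theta_4=\theta$ with the beam axis. At $90^\circ$ in the c.m., $p_3\cos\theta=p_0/2$.

An \emph{expansion law} $\sigma$ is any set of three functions $\sigma_i(z)\ge0$ of the distance from the vertex. They need not be monotonic or related to one another. The opacity and the mean survival probability are
\begin{align}
\chi[\sigma](\mathbf r)&=\sum_i\int_0^\infty dz\,\sigma_i(z)\,\rho(\mathbf r+z\mathbf n_i),\\
G[\sigma]&=\big\langle e^{-\chi[\sigma]}\big\rangle ,
\end{align}
where $\langle\cdots\rangle$ is the average over vertices with weight $\rho(\mathbf r)/A$. This is the semiclassical description used in Ref.~\cite{Car}. The laws fitted there are those of Farrar, Liu, Frankfurt and Strikman \cite{FLFS},
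\begin{equation}
\sigma_i(z)=\sigma_\infty\left[\epsilon+(1-\epsilon)\min\{1,(z/l_i)^\tau\}\right],\label{FLFS}
\end{equation}
with $\tau=1$ or 2, $l_i=\lambda\,p_i/(6\text{ GeV/c})$ and $\epsilon\simeq1\text{ GeV}^2/Q^2$.

Interference is included as in Refs.~\cite{RP,JM,VOR}, but with any number of terms. The free amplitude is $M=M_S+\sum_jM_j\neq0$, where $M_S$ is hard and the $M_j$ are soft. Each is a complex vector of helicity amplitudes. In the nucleus,
\begin{equation}
M(\mathbf r)=a_SM_S+\sum_ja_jM_j,\qquad
T=\frac{\langle|M(\mathbf r)|^2\rangle}{|M|^2},
\end{equation}
where $a_S=e^{-\chi[\sigma_S]/2}$ and $\sigma_S$ is the law of the hard component. Two assumptions are made about the soft terms:
\begin{align}
&\sum_j|M_j|\le\eta\,|M_S|\quad\text{with }\eta\le1,\label{H1}\\
&a_L(\mathbf r)\le a_j(\mathbf r)\le a_S(\mathbf r).\label{H2}
\end{align}
Here $a_L=e^{-\chi[\sigma_L]/2}$, and the constant $\sigma_L$ is the largest cross section allowed for a soft component. Ordinary protons have $\sigma_L=\sigma_\infty$. The choice $\sigma_L=\infty$ allows complete filtering. Complex attenuation factors are considered in the Appendix.

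The Ralston--Pire fit to free pp scattering has $\eta=0.04\sqrt{s/\text{GeV}^2}$ \cite{PR,VOR}, which is below 0.22 up to 14.4 GeV/c. The reference value in this paper is $\eta=1/3$. It permits a factor of 4 between the crest and trough of $s^{10}d\sigma/dt$, where that fit has about 2. The extreme value $\eta=1$ also covers a non-interfering resonance which doubles the free cross section.

\section{Method}

The Carbon density is taken to be $\rho\propto e^{-r^2/2w^2}$. As in Ref.~\cite{Car}, it is normalized to all $A=12$ nucleons and matched to the electron scattering radius, 2.47 fm \cite{DEV}. Then $w=1.426$ fm, and the central thickness is $t_0=A/2\pi w^2=0.939$ fm$^{-2}$.

For any law, define the mean cross section on each leg and a total $\Lambda$ by
\begin{align}
\bar\sigma_i&=\frac{\cos\theta_i}{\sqrt\pi\,w}\int_0^\infty dz\,\sigma_i(z)\,
e^{-z^2\cos^2\theta_i/4w^2},\label{sbar}\\
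\Lambda[\sigma]&=\frac{t_0}{2}\sum_i\frac{\bar\sigma_i}{\cos\theta_i}
\equiv\frac{t_0}{2}\Big(1+\frac{2}{\cos\theta}\Big)\bar\sigma .\label{Lam}
\end{align}
The last equality defines the overall mean $\bar\sigma$, which equals $\sigma$ for a constant law. Let $h(c)=(1-e^{-c})/c$, $\mu(c)=-h'(c)/h(c)$, and
\begin{equation}
H(\Lambda)=
\begin{cases}
h(\Lambda),&\Lambda\le3.4,\\
h(3.4)\,e^{-\mu(3.4)(\Lambda-3.4)},&\Lambda>3.4 .
\end{cases}
\end{equation}
$H$ is decreasing, with $h(3.4)=0.2843$ and $\mu(3.4)=0.2596$.

The result to be proved is that every model obeying Eqs.~(\ref{H1}) and (\ref{H2}) has
\begin{equation}
T\ge\frac{H(\Lambda_S)+2\eta\,H\!\left(\frac{\Lambda_S+\Lambda_L}{2}\right)+\eta^2H(\Lambda_L)}{(1+\eta)^2},
\label{main}
\end{equation}
where $\Lambda_S=\Lambda[\sigma_S]$ and $\Lambda_L=\Lambda[\sigma_L]$. The proof first eliminates the soft amplitudes and then bounds the nuclear average.

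\subsection{The soft amplitudes}

This step holds for any nucleus. Fix $\mathbf r$ and put $\delta=a_S-a_L$. By Eq.~(\ref{H2}), $a_j=a_S-f_j\delta$ with $0\le f_j\le1$. Hence
\begin{equation}
M(\mathbf r)=a_SM-\delta N,\qquad N=\sum_jf_jM_j .
\end{equation}
Let $y=\sum_jf_j|M_j|/|M_S|$, so that $y\le\eta$. Since $M-N=M_S+\sum_j(1-f_j)M_j$, the triangle inequality gives
\begin{equation}
|N|\le y|M_S|,\qquad|M-N|\ge(1-\eta+y)|M_S| .
\end{equation}
The condition $y\le\eta\le1$ implies $y\le\eta(1-\eta+y)$, and therefore $|N|\le\eta|M-N|$.

Now write $N=\zeta M+N_\perp$ with $N_\perp$ orthogonal to $M$. Squaring the last inequality gives
\begin{equation}
|\zeta|^2+(1-\eta^2)\frac{|N_\perp|^2}{|M|^2}\le\eta^2|1-\zeta|^2 .\label{disc}
\end{equation}
Because $\eta\le1$, this implies $|\mathrm{Re}\,\zeta|\le\eta|1-\mathrm{Re}\,\zeta|$, and so $\mathrm{Re}\,\zeta\le\eta/(1+\eta)$. The component of $M(\mathbf r)$ along $M$ is $(a_S-\delta\zeta)M$. Thus
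\begin{equation}
\frac{|M(\mathbf r)|}{|M|}\ge a_S-\delta\,\mathrm{Re}\,\zeta\ge\frac{a_S+\eta\,a_L}{1+\eta}.\label{point}
\end{equation}
The opacity is linear in the law, so squaring and averaging yields
\begin{equation}
T\ge\frac{G[\sigma_S]+2\eta\,G\!\left[\frac{\sigma_S+\sigma_L}{2}\right]+\eta^2G[\sigma_L]}{(1+\eta)^2}.\label{three}
\end{equation}
This inequality is sharp. Equality holds for a single soft term with $M_1=\eta M_S$ and $a_1=a_L$.

\subsection{The nuclear average}

It remains to show that $G[\sigma]\ge H(\Lambda[\sigma])$ for every law. Let $\mathbf b$ be the transverse position of the vertex in units of $w$. Then $u=e^{-b^2/2}$ is uniformly distributed on $(0,1)$, and $\langle e^{-cu}\rangle=h(c)$. Denote by $\langle\cdots\rangle_c$ the average with the extra weight $e^{-cu}/h(c)$, so that $\langle u\rangle_c=\mu(c)$. Jensen's inequality, used as in the Gibbs--Bogoliubov variational method, gives
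\begin{equation}
G=h(c)\,\langle e^{cu-\chi}\rangle_c\ge h(c)\,e^{\,c\mu(c)-\langle\chi\rangle_c}.\label{GB}
\end{equation}
The extra weight does not involve the longitudinal position of the vertex. The average over that position is a Gaussian integral, with the result
\begin{equation}
\langle\rho(\mathbf r+z\mathbf n_i)\rangle_c=
\frac{t_0\,e^{-z^2\cos^2\theta_i/4w^2}}{2\sqrt\pi\,w}\,P_c(d).\label{kern}
\end{equation}
Here $d=z\sin\theta_i/w$ is the sideways displacement, and $P_c(d)=\langle e^{-|\mathbf b+\mathbf d|^2/2}\rangle_c$.

The weight favors peripheral vertices, from which an outgoing proton can move into denser matter. Nevertheless,
\begin{equation}
P_c(d)\le\mu(c)\quad\text{for all $d$, if }0\le c\le3.4 .\label{side}
\end{equation}
To see this, average $e^{-\mathbf b\cdot\mathbf d}$ over the azimuth of $\mathbf b$, which gives $\sum_n(b^2d^2/4)^n/(n!)^2$. With $b^2=-2\ln u$,
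\begin{align}
h(c)P_c(d)&=\sum_{n=0}^\infty e^{-d^2/2}\frac{(d^2/2)^n}{n!}\,m_n,\\
m_n&=\frac1{n!}\int_0^1du\,u\,e^{-cu}(-\ln u)^n .
\end{align}
The coefficients of the $m_n$ are nonnegative and sum to one, and $m_0=h(c)\mu(c)$. It is therefore enough to show that $m_n\le m_0$ for all $n$.

The ratio $m_n/m_0$ is the mean of a decreasing function of $u$ under the weight $ue^{-cu}$. Its derivative with respect to $c$ is minus the covariance of that function with $u$, and so is nonnegative. Only $c=3.4$ needs to be checked. There,
\begin{align}
m_0&=\frac{1-(1+c)e^{-c}}{c^2}>0.0737,\\
m_1&=\frac{\ln c+\gamma_E+E_1(c)-1+e^{-c}}{c^2}<0.0731,
\end{align}
where $\gamma_E$ is Euler's constant and the exponential integral obeys $E_1(c)<e^{-c}/c$. For $n\ge2$, the inequality $ue^{-cu}\le(u/2ec)^{1/2}$ gives
\begin{equation}
m_n\le\frac{(2/3)^{n+1}}{\sqrt{2ec}}<0.069 .
\end{equation}
This proves Eq.~(\ref{side}).

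Inserting Eq.~(\ref{side}) in Eq.~(\ref{kern}) and integrating against $\sigma_i(z)\ge0$ gives $\langle\chi\rangle_c\le\mu(c)\Lambda$. Equation (\ref{GB}) with $c=\min(\Lambda,3.4)$ then gives $G\ge H(\Lambda)$. Since $\Lambda$ is linear in the law, Eq.~(\ref{three}) implies Eq.~(\ref{main}).

The bound also covers a hard component which is a positive mixture of different sizes. By convexity, the mean of $e^{-\chi/2}$ is at least its value for the mean law, so Eq.~(\ref{main}) holds with that law as $\sigma_S$.

\subsection{Comparison with numerical calculations}

For a single amplitude the bound lies close to published calculations. At 11.6 GeV/c it gives 0.17 and 0.15 for constant cross sections of 36 and 40 mb. The corresponding Glauber range is 0.15 to 0.20 \cite{Car}.

Table I of Ref.~\cite{Car} has three Woods--Saxon Monte Carlo values for Carbon at 10 GeV/c, with $\sigma_\infty=19$ mb and $\epsilon=0.117$. They are 0.765, 0.781 and 0.839 for $\lambda=13.5$, 16.5 and 50 fm. That table does not state $\tau$, but its slow approach to saturation is that of $\tau=1$. For this law $H(\Lambda)$ is 0.742, 0.760 and 0.820, lower by 2 to 3\%.

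\section{Results}

At 11.6 GeV/c, $\cos\theta=0.933$ and $\Lambda=\bar\sigma/(6.774\text{ mb})$. The right side of Eq.~(\ref{main}) decreases with $\Lambda_S$, so Eq.~(\ref{Tmax}) gives a lower limit on the mean cross section $\bar\sigma$ of the hard component.

At fixed $\bar\sigma$ the bound on $T$ is higher at 14.4 GeV/c, where $\theta$ is smaller. The limit must therefore be met at one of the two momenta at least. In both the Expansion and the Nuclear Filtering pictures $\Lambda_S$ falls with momentum, so it must be met at 11.6 GeV/c.

For the laws of Eq.~(\ref{FLFS}), the integral in Eq.~(\ref{sbar}) is elementary. Using $l_3\cos\theta=l_0/2$,
\begin{align}
\bar\sigma&=\sigma_\infty\left[1-(1-\epsilon)W_\tau(\lambda)\right],\label{conv}\\
W_\tau&=0.318\,g_\tau(x)+0.682\,g_\tau(x/2),
\end{align}
where $\epsilon=0.10$, $x=l_0/2w=0.678\,\lambda/\text{fm}$, and
\begin{align}
g_1(x)&=\mathrm{erf}\,x-\frac{1-e^{-x^2}}{\sqrt\pi\,x},\\
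g_2(x)&=\Big(1-\frac1{2x^2}\Big)\mathrm{erf}\,x+\frac{e^{-x^2}}{\sqrt\pi\,x}.
\end{align}
Since $W_\tau$ increases with $\lambda$, a lower limit on $\bar\sigma$ is an upper limit on $\lambda$.

As an example, take $\eta=1/3$ and $\sigma_L=\sigma_\infty=40$ mb, so that $\Lambda_L=5.905$. At $\Lambda_S=2.81$, Eq.~(\ref{main}) reads
\begin{equation}
T\ge\frac{9(0.3344)+6(0.2217)+0.1484}{16}>0.28 .
\end{equation}
Hence $\bar\sigma>19.0$ mb and $W_\tau<0.583$. Because $W_1(3.2\text{ fm})=0.587$ and $W_2(2.2\text{ fm})=0.596$, these two distances are upper limits. The other rows of Table \ref{limits} are obtained in the same way.

\begin{table}[t]
\caption{\label{limits}Limits from Eqs.~(\ref{Tmax}) and (\ref{main}), rounded in the weaker direction. Those on $\Lambda_S$ and $\bar\sigma$ hold for every expansion law. Cross sections are in mb, and $\lambda$ is in fm at 6 GeV/c.}
\begin{ruledtabular}
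\begin{tabular}{ccccccc}
$\eta$&$\sigma_L$&$\sigma_\infty$&$\Lambda_S$&$\bar\sigma$&$\lambda\,(\tau=1)$&$\lambda\,(\tau=2)$\\ \hline
0&--&32&$>3.45$&$>23.3$&$<1.3$&$<1.0$\\
0&--&40&$>3.45$&$>23.3$&$<2.2$&$<1.6$\\
1/3&32&32&$>3.08$&$>20.8$&$<1.8$&$<1.3$\\
1/3&40&40&$>2.81$&$>19.0$&$<3.2$&$<2.2$\\
0.22&$\infty$&32&$>2.10$&$>14.2$&$<3.6$&$<2.4$\\
0.22&$\infty$&40&$>2.10$&$>14.2$&$<5.0$&$<3.1$\\
1&32&32&$>2.42$&$>16.3$&$<2.8$&$<2.0$\\
1&40&40&$>1.78$&$>12.0$&$<6.3$&$<3.6$\\ \hline
\multicolumn{5}{l}{Fits at 6 and 10 GeV/c \cite{Car}}&$>6.4$&$>4.0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In every row the upper limits on $\lambda$ lie below the lower limits of Ref.~\cite{Car}. This includes a Ralston--Pire amplitude which is filtered out completely. It also includes, though narrowly at 40 mb, a soft amplitude as large as the hard one.

A distance can be limited without choosing a law. Suppose only that $\sigma_i(z)\le12.3$ mb for $z<l_i$, and that $\sigma_i(z)\le\sigma_\infty$ beyond. Then $\bar\sigma$ is at most the right side of Eq.~(\ref{conv}), with $g_\tau$ replaced by erf and $\epsilon\sigma_\infty=12.3$ mb. For $\eta=1/3$ and $\sigma_L=\sigma_\infty$, this gives $\lambda<1.3$ fm at 32 mb and $\lambda<2.1$ fm at 40 mb.

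Table \ref{models} gives the bound on $T$ for the solutions accepted in Ref.~\cite{Car}. Each entry is more than twice the measured mean. The smallest is 4.2 quoted standard errors above it, or 2.8 in the Poisson treatment. The entries do not include the error on the fitted 12.3 mb. The limit of 19.0 mb lies 2.6 such errors above that value.

\begin{table}[t]
\caption{\label{models}Lower bounds on the Carbon transparency at 11.6 and 14.4 GeV/c, for $\eta=1/3$ and $\sigma_L=\sigma_\infty$. The measured mean is $0.169\pm0.046$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Hard component&32 mb&40 mb\\ \hline
Linear, $\lambda\ge6.4$ fm&0.43&0.37\\
Quadratic, $\lambda\ge4.0$ fm&0.44&0.38\\
Naive quark expansion, $\lambda=7.3$ fm&0.53&0.48\\
Constant, $\sigma\le12.3$ mb&0.38&0.36\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

A second amplitude can hide only a limited amount of color transparency. By Eq.~(\ref{point}), the most it can do is to replace the hard attenuation factor by a weighted mean of the hard and soft ones. The points above 10 GeV/c therefore constrain the expansion even though their interference phase is unknown.

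In every case of Table \ref{limits}, they exclude both ranges of $\lambda$ left open by Ref.~\cite{Car}, including the naive quark expansion. In the quantum diffusion model $l_i=2p_i/\Delta M^2$ \cite{FLFS}. For $\eta\le1/3$ and ordinary soft absorption, the limits become $\Delta M^2>1.3$ GeV$^2$ at 32 mb and $\Delta M^2>0.74$ GeV$^2$ at 40 mb. The first removes the whole customary range of 0.5 to 1.1 GeV$^2$.

The Nuclear Filtering fit is also in difficulty. Its cross section should keep falling from 12.3 mb as $Q^2$ grows \cite{Car,JPR}, while the same assumptions require more than 19 mb. It approaches agreement only if the soft amplitude is about as large as the hard one, or is absorbed far more strongly than a proton.

The (e,e$'$p) limit on linear expansion \cite{Li} is still numerically tighter than those found here. The present limits apply to the pp vertex and to any law, and they stand whether or not electron scattering produces a plc.

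Besides the small event samples, there are two restrictions. First, the absolute normalization of E850 is used, whereas Ref.~\cite{Car} let it float. On the original E834 scale, which is higher by $1/0.724$ \cite{Car}, the measured mean becomes $0.233\pm0.064$. The entries of Table \ref{models} are then still at least 2.0 quoted standard errors too high. A normalization error of a factor of two would remove the conflict for all but the naive quark model. The fits of Ref.~\cite{Car} do use factors of 0.5 to 0.65. For comparison, the suppression of plc's in bound nucleons is estimated at only 6 to 12\% \cite{VOR}.

Second, Eq.~(\ref{main}) is proved for semiclassical attenuation in a Gaussian density. Coupled channel models with a position dependent phase in the cross section are covered only as far as a real law approximates them.

The weak $A$ dependence at 6 and 10 GeV/c, which led to the long expansion distances, is left unexplained. A more precise absolute Carbon measurement near 14 GeV/c would sharpen every limit in Table \ref{limits} through Eq.~(\ref{main}).

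\appendix*
\section{Effect of Refraction and of the Longitudinal Cut}

Let the forward scattering amplitudes of the hard component and of one soft component have the same ratio $\beta$ of real to imaginary part. Then $q=a_1/a_S=e^{-v(1-i\beta)}$ with $v\ge0$. Put $\gamma=\sqrt{1+\beta^2}$. Integrating $|dq/dv|=\gamma e^{-v}$ shows that $|1-q|\le\gamma(1-|q|)$. Also $\mathrm{Re}(1-q)\ge1-|q|$.

The component of $M(\mathbf r)$ along $M$ is $a_S[1-(1-q)\zeta]M$, where $\zeta$ is defined as before with $N=M_1$. For $\eta<1$, Eq.~(\ref{disc}) places $\zeta$ in a disc with center $-\eta^2/(1-\eta^2)$ and radius $\eta/(1-\eta^2)$. Therefore
\begin{equation}
\mathrm{Re}[(1-q)\zeta]\le(1-|q|)\,\frac{\gamma\eta-\eta^2}{1-\eta^2}.
\end{equation}
For $\gamma\eta<1$ this reproduces Eq.~(\ref{point}) for the moduli of the attenuation factors, with $\eta$ replaced by
\begin{equation}
\eta'=\frac{\gamma\eta-\eta^2}{1-\gamma\eta}.
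\end{equation}
With $\eta=0.22$ and $|\beta|\le0.5$, one finds $\eta'<0.27$. The $\eta=1/3$ rows of Table \ref{limits} thus include the Ralston--Pire model with refraction.

As in Ref.~\cite{Car}, the main text compares the data with a transparency integrated over missing momentum. E850 selected small longitudinal missing momenta. The opposite limit, in which that component is exactly zero, can be treated for a Gaussian orbital $\psi\propto\rho^{1/2}$.

In this limit $M(\mathbf r)$ is averaged along the beam with weight $\psi$ before it is squared. Equation (\ref{point}) bounds the real part of a fixed component, so it survives this average. By convexity, each averaged $e^{-\chi/2}$ is at least its value at the averaged opacity. The weight $\psi$ has variance $2w^2$ rather than $w^2$, and the rest of the proof goes through with $w$ replaced by $\sqrt{3/2}\,w$ in Eq.~(\ref{sbar}).

The limits on $\bar\sigma$ are then unchanged, and those on $\lambda$ grow by 22\%. All rows of Table \ref{limits} remain below 6.4 and 4.0 fm except the extreme case of $\eta=1$ with 40 mb.

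\end{document}
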